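# A short proof of boundary controllability for quasilinear wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Yao's theorem on local exact boundary controllability of quasilinear wave equations near an equilibrium. We control only the highest time derivative of the solution, in the energy space. An elliptic system recovers the other derivatives, and Kakutani's theorem handles the nonlinearity. The observability estimate is proved from one multiplier identity. No controllability result, and no existence theorem for nonlinear waves, is assumed.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be bounded and open, with smooth boundary $\Gamma$ and outer unit normal $\nu$. Let $\Gamma=\Gamma_0\sqcup\Gamma_1$ with $\Gamma_0$ relatively open. The two parts may meet along a Lipschitz interface, and $\Gamma_1$ may be empty. Put $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\Gamma$, $\Sigma_i=(0,T)\times\Gamma_i$ and $D=\partial_t$. Consider
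$$D^2u=A(x,\nabla u):\nabla^2u+b(x,\nabla u)\ \text{ in }Q,\qquad u=0\ \text{ on }\Sigma_1. \tag{1}$$
Here $A$ and $b$ are smooth, $A$ is symmetric and positive definite, and $b(x,0)=0$. Fix an integer $m\ge[n/2]+3$. Write $H^k=H^k(\Omega)$ and
$$X^k=\bigcap_{j=0}^kC^j([0,T];H^{k-j}).$$

A state $(u_0,u_1)\in H^m\times H^{m-1}$ determines, through the equation, formal time derivatives $u_j\in H^{m-j}$ for $j\le m$. Call the state *admissible* if $u_j|_{\Gamma_1}=0$ for $j\le m-1$. Every state of an $X^m$ solution of (1) is admissible.

Let $w\in H^m$ be an equilibrium, that is, a time-independent solution of (1). Put $a_0=A(x,\nabla w)$, and let $g=a_0^{-1}$ be the associated Riemannian metric.

**Theorem 1.** *Suppose that $d\in C^2(\overline\Omega)$ and $\rho_0>0$ satisfy*
$$\operatorname{Hess}_gd\ge\rho_0\,g\ \text{ on }\overline\Omega,\qquad a_0\nabla d\cdot\nu\le0\ \text{ on }\Gamma_1. \tag{2}$$
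*Let $T>T_*:=2\sqrt{2(\max d-\min d)/\rho_0}$. Then any two admissible states sufficiently close to $(w,0)$ in $H^m\times H^{m-1}$ are the states at times $0$ and $T$ of a solution $u\in X^m$ of (1) with $(u-w)|_\Sigma\in H^m(\Sigma)$.*

### This contains Yao's main theorem

In [Y, Theorem 1.2], $d=\rho^2$, where $\rho$ is the $g$-distance to a point, and $T>T_0=4\max\rho/\rho_0$. Differentiating $|\nabla_gd|_g^2=4d$ along $\nabla_gd$ gives $\rho_0\le2$. Hence $T_*\le T_0$.

The control is $\varphi=u|_{\Sigma_0}$. It has the regularity required there:
$$\varphi\in\bigcap_{k=0}^{m-2}C^k([0,T];H^{m-k-1/2}(\Gamma_0)),\qquad D^k\varphi\in H^1(\Sigma_0)\quad(k\le m-1). \tag{3}$$
Being a trace of $u$, it is compatible with the initial state. Since $X^m\subset C^2(\overline Q)$, the energy inequality for a difference of solutions shows that $u$ is the only $X^m$ solution with this control and initial state.

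Two points in the wording of [Y] need comment.

* Admissibility is part of the compatibility conditions in [Y]. It is not repeated among the hypotheses of Theorem 1.2 there, but it is necessary for the conclusion.
* The hypothesis "$\rho_\nu\le0$" must mean $\nabla_g\rho\cdot\nu\le0$, as in (2). This is how it is used in the proof of [Y, Lemma 4.3]. The condition $\nabla\rho\cdot\nu\le0$ would not suffice. For the flat disc and $\rho=|x-(0,\frac12)|$, a shear of coordinates along the boundary makes it hold on two short arcs about $(\pm1,0)$. A ray is trapped between these arcs, which precludes control [BLR].

### Previous work

Yao's proof is the only proof of the theorem in this generality that I know. It has four parts:

1. Long-time existence for the nonlinear mixed problem, built on Dafermos and Hrusa [DH].
2. A local surjectivity argument, which needs the nonlinear end-point map to be differentiable in the top norm.
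3. Linear observability, imported from the Carleman estimates of [LTY, TY].
4. An induction showing that a control operator is an isomorphism at each Sobolev level.

Zhou and Lei [ZL] treat perturbations of the flat wave equation by boundary damping and Huygens' principle. Zhang [Z] states a general perturbation theorem for internal controls, refers elsewhere for the proof, and discusses its boundary version in a remark. Cui, Lu and Zhou [CLZ] treat internal controls by iteration, with a flat principal part at the equilibrium. Ervedoza and Zuazua [EZ] construct smooth controls for autonomous linear systems.

### What is new

The contribution is the proof. Parts 1, 2 and 4 above are no longer needed, and part 3 is proved directly. The key step is Proposition 4: a wave equation with $C^1$ time-dependent coefficients can be controlled in the energy space by boundary values $D^{m-1}h$, with $h\in H^m_0(\Sigma_0)$. In its proof, $m$ matters only as an exponent in the elementary inequality (10).

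The proof also gives slightly more than [Y]: a general convex function $d$, a shorter time when $\rho_0<2$, and the $H^m(\Sigma)$ regularity. Neumann control, which needs a second construction in [Y], follows by taking a different trace, now with an explicit time (Section 7).

Several ingredients have precedents:

* Lemma 1 is the hidden regularity estimate of [LLT].
* Convex weights and their stability under perturbation appear in [LTY, LO].
* The compactness–uniqueness argument is that of [BLR].
* Perrin [P] proves, in a smooth setting, that the time derivative is elliptic on Neumann traces. Inequalities (9) and (10) are an elementary substitute.
* Coupling a wave equation for the top derivative with elliptic equations is a device from existence theory [DH, SK].

## 2. Notation and standard facts

Put $s=m-2>n/2$. Let $X^k_\infty$ be the space of $y$ with $D^jy\in L^\infty(0,T;H^{k-j})$ for $j\le k$, with the same norm as $X^k$. Besides the Sobolev trace and extension theorems, we use five classical facts.

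**(F1) Products and embeddings.** Multiplication is continuous
$$H^{s-i}\times H^q\to H^{q-i}\qquad(0\le i\le s,\quad i-1\le q\le s).$$
Hence $X^s_\infty$ is an algebra, and composition with smooth functions preserves its bounded sets. By interpolation and Arzelà–Ascoli, $X^m_\infty\subset C^2(\overline Q)$, and closed balls of $X^k_\infty$ are compact in $X^{k-1}$.

The linearization of the right side of (1) at $w$, and its adjoint, have the form
$$L=a_0:\nabla^2+\beta\cdot\nabla=\operatorname{div}(a_0\nabla\,\cdot)+B\cdot\nabla,\qquad L^*=\operatorname{div}(a_0\nabla\,\cdot)-B\cdot\nabla+V.$$
Here $a_0\in H^{s+1}\subset C^1$, $\ \beta,B\in H^s\subset C^0$, and $V=-\operatorname{div}B\in H^{s-1}\subset L^{2n}$. In particular, multiplication by $V$ is compact from $H^1$ to $L^2$.

**(F2) The Dirichlet problem.** The map $y\mapsto(Ly,y|_\Gamma)$ is an isomorphism $H^k\to H^{k-2}\times H^{k-1/2}(\Gamma)$ for $1\le k\le m$. The same holds for $L^*$ when $k=1,2$.

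For $k\le2$ see [GT, Chapter 8], noting that $L$ has no zeroth-order term. The usual higher regularity proof applies because $\nabla a_0$ and $\beta$ are multipliers on $H^q$ for $0\le q\le s$.

From now on $\alpha(t,x)$ is a symmetric matrix with $\|\alpha\|_{C^1(\overline Q)}\le\varepsilon$, and
$$a=a_0+\alpha,\qquad P=D^2-L-\alpha:\nabla^2,\qquad P^\sharp=D^2-L^*-\alpha:\nabla^2 .$$
We decrease $\varepsilon$ finitely many times. **Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $\alpha$ or $\varepsilon$.** Let $\mathcal P$ denote any of $P$, $P^\sharp$, $D^2-a:\nabla^2$.

**(F3) Linear waves.** The problem $\mathcal Pz=f$, $z|_\Sigma=0$ has a solution in $X^2$ if $f\in C^1([0,T];L^2)$ and the Cauchy data, given at any one time, lie in $(H^2\cap H^1_0)\times H^1_0$ [Pa, §§5.4–5.5]. Solutions in $H^1(Q)$ are unique [LM, Chapter 3, §8].

**(F4) Elliptic unique continuation.** On a connected open set, let $a_0$ be Lipschitz and positive definite, and let $e\in H^2_{\rm loc}$ satisfy $|a_0:\nabla^2e|\le C|\nabla e|+U|e|$ with $U\in L^{2n}_{\rm loc}$. If $e$ vanishes on a nonempty open subset, then $e=0$ [H]. For $n=1$ this is uniqueness for ordinary differential equations.

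**(F5) Kakutani's theorem** [BK]. Let $K$ be a nonempty compact convex subset of a Banach space. A set-valued map from $K$ to $K$ with closed graph and nonempty convex values has a fixed point.

## 3. One identity and two estimates

Write $\partial=(D,\nabla)$, $G=\operatorname{diag}(-1,a)$ and $\Box z=\operatorname{div}_{t,x}(G\partial z)$. Let $M$ be a $C^1$ vector field on $\overline Q$, and write $Mz=M\cdot\partial z$. Let $\theta$ be a $C^1$ function. For $z\in X^2$, the product rule gives
$$\operatorname{div}_{t,x}J=(2Mz+\theta z)\,\Box z+R(\partial z)+z\,G\partial\theta\cdot\partial z, \tag{4}$$
where, summing over space-time indices,
$$\begin{aligned}
J&=(2Mz+\theta z)\,G\partial z-(G\partial z\cdot\partial z)\,M,\\
R(\xi)&=q_M(\xi)+(\theta-\operatorname{div}_{t,x}M)\,G\xi\cdot\xi,\\
q_M(\xi)&=2G^{ij}(\partial_iM^k)\xi_j\xi_k-(MG^{ij})\xi_i\xi_j .
\end{aligned}$$

**Lemma 1.** *Let $f\in L^2(Q)$, $\zeta\in H^1(\Sigma)$ and $(z_0,z_1)\in H^1\times L^2$, with $z_0|_\Gamma=\zeta(0)$. The problem*
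$$\mathcal Pz=f,\qquad z|_\Sigma=\zeta,\qquad (z,Dz)(0)=(z_0,z_1)$$
*has a unique solution in $H^1(Q)$. It lies in $X^1$, and*
$$\|z\|_{X^1}+\|\partial_\nu z\|_{L^2(\Sigma)}\lesssim\|z_0\|_{H^1}+\|z_1\|_{L^2}+\|f\|_{L^2(Q)}+\|\zeta\|_{H^1(\Sigma)}. \tag{5}$$
*It is a limit of $X^2$ solutions in all the norms in (5), and these vanish on $\Sigma$ if $\zeta=0$. The Cauchy data may equally be given at any other time.*

*Proof.* First let $z\in X^2$. Let $\Delta$ be the right side of (5), and put
$$E(t)=\|z(t)\|_{H^1}^2+\|Dz(t)\|_{L^2}^2,\qquad I(t)=\|\partial_\nu z\|_{L^2((0,t)\times\Gamma)}.$$
Integrate (4) over $(0,t)\times\Omega$ with $\theta=0$, for two choices of $M$.

For $M=\partial_t$ the lateral flux is $2D\zeta\,(a\nabla z\cdot\nu)$. For $M$ a smooth spatial extension of $\nu$, it is
$$(a\nu\cdot\nu)(\partial_\nu z)^2-a\nabla_\Gamma\zeta\cdot\nabla_\Gamma\zeta+(D\zeta)^2.$$
These give, respectively,
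$$E(t)\lesssim\Delta^2+\Delta\,I(t)+\int_0^tE,\qquad I(t)^2\lesssim\Delta^2+E(t)+\int_0^tE .$$
Young's and Gronwall's inequalities yield (5).

General data are limits of smooth data with $z_0|_\Gamma=\zeta(0)$ and $z_1|_\Gamma=D\zeta(0)$. For such data, subtract a smooth extension of $\zeta$ and apply (F3). Then pass to the limit by (5), which also defines $\partial_\nu z$. Uniqueness is in (F3). ∎

Add to $d$ a small positive multiple of a smooth function equal to $\operatorname{dist}(x,\Gamma)$ near $\Gamma$, and lower $\rho_0$ slightly. This preserves $T>T_*$ and makes the boundary inequality in (2) strict. So we may assume that
$$\gamma=\{x\in\Gamma:\ a_0\nabla d\cdot\nu\ge0\}\quad\text{is a compact subset of }\Gamma_0 .$$
On the closure of each component of $\Omega$, the strictly convex function $d$ attains its maximum at a boundary point, which lies in $\gamma$. Thus $\Gamma_0$ meets the boundary of every component.

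**Lemma 2.** *There is $\psi\in C_c^\infty(\Sigma_0)$ such that, for small $\varepsilon$, every $z\in X^1$ with $z|_\Sigma=0$ and $f=P^\sharp z\in L^2(Q)$ satisfies*
$$\|z\|_{X^1}\lesssim\|\psi\,\partial_\nu z\|_{L^2(\Sigma)}+\|f\|_{L^2(Q)}+\|z\|_{X^0}.$$

*Proof.* By Lemma 1 we may assume $z\in X^2$. Since $T>T_*$, we can choose $0<c<\rho_0/2$ and $0<t_0<T/2$ with $c(T/2-t_0)^2>\max d-\min d$. After adding a constant to $d$, the function
$$\omega=d(x)-c(t-T/2)^2$$
is positive at $t=T/2$, and is at most some $-\eta<0$ at $t=t_0$ and $t=T-t_0$. Take $\psi=1$ on $[t_0,T-t_0]\times\gamma$.

Let $M_0=(-D\omega,\ a_0\nabla d)$, $W=e^{\sigma\omega}$ and $M=WM_0$, where $\sigma$ is large. When $\alpha=0$ we have, for $\xi=(\tau,\xi')$,
$$q_{M_0}(\xi)=2\operatorname{Hess}_gd\,(a_0\xi',a_0\xi')-4c\tau^2,\qquad q_M(\xi)=W\big(q_{M_0}(\xi)+2\sigma(M_0\cdot\xi)^2\big).$$
The first formula is the identity $\mathcal L_{\nabla_gd}\,g=2\operatorname{Hess}_gd$. Fix $\mu$ with $4c<\mu<2\rho_0$. Still for $\alpha=0$, (2) gives
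$$q_{M_0}(\xi)-\mu\,G\xi\cdot\xi\ \ge\ (2\rho_0-\mu)\,a_0\xi'\cdot\xi'+(\mu-4c)\tau^2\ \ge\ 3\kappa|\xi|^2$$
for some $\kappa>0$. Choose a smooth $\theta$ uniformly close to $\operatorname{div}_{t,x}M-\mu W$, and take $\varepsilon$ small, both depending on $\sigma$. Then
$$R(\xi)\ge W\big(2\kappa|\xi|^2+2\sigma(M_0\cdot\xi)^2\big).$$

We have $|\Box z|\le C_0|\partial z|+|f|+|Vz|$ with $C_0$ independent of $\sigma$. For $\sigma\ge C_0^2/(2\kappa)$, the first-order term is absorbed by $R$, since
$$2C_0|Mz|\,|\partial z|\le W\big(\kappa|\partial z|^2+2\sigma(M_0z)^2\big).$$
On $(t_0,T-t_0)\times\Gamma$ the flux is
$$J\cdot\nu=W\,(a_0\nabla d\cdot\nu)(a\nu\cdot\nu)(\partial_\nu z)^2\le C_\sigma(\psi\,\partial_\nu z)^2 .$$
Integrating (4) over $(t_0,T-t_0)\times\Omega$ therefore gives
$$\kappa\iint W|\partial z|^2\le Ce^{-\sigma\eta}\|z\|_{X^1}^2+C_\sigma\|\psi\partial_\nu z\|_{L^2}^2+C_\sigma\|z\|_{X^1}\big(\|f\|_{L^2}+\|Vz\|_{L^2}+\|z\|_{X^0}\big). \tag{6}$$

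On a fixed time interval about $T/2$ we have $W\ge1$. Apply (5) from each time in that interval, and use Poincaré's inequality. This bounds the left side of (6) below by $c_1\|z\|_{X^1}^2-C\|f\|_{L^2}^2$, where $c_1>0$ and $C$ do not depend on $\sigma$.

Fix $\sigma$ large enough to absorb $Ce^{-\sigma\eta}\|z\|^2_{X^1}$. By compactness, $\|Vz\|_{L^2}\le\delta\|z\|_{X^1}+C_\delta\|z\|_{X^0}$ for every $\delta>0$. The lemma follows. ∎

## 4. Controlling the top derivative

Let $\mathcal H=H^1_0\times L^2$. Let $\mathcal U=H^m_0(\Sigma_0)$ be the closure of $C_c^\infty(\Sigma_0)$ in $H^m(\Sigma)$. Put
$$\mathcal S_\alpha=\{p\in X^2:\ P^\sharp p=0,\ p|_\Sigma=0\}.$$
For $p\in\mathcal S_\alpha$ write $N=(a_0\nu\cdot\nu)\,\partial_\nu p$ on $\Sigma$. We need two preliminary observations.

First, $L^*+\alpha(t):\nabla^2$ is uniformly invertible from $H^2\cap H^1_0$ to $L^2$, by (F2). Also
$$P^\sharp Dp=D\alpha:\nabla^2p=O(\varepsilon\|p\|_{X^2})\quad\text{in }L^2(Q). \tag{7}$$
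With Lemma 1 this gives
$$\|p\|_{X^2}\asymp\|Dp\|_{X^1}\asymp\|(Dp,D^2p)(T)\|_{\mathcal H}. \tag{8}$$
By the same invertibility and (F3), $(Dp,D^2p)(T)$ can be any element of $\mathcal H$.

Second,
$$\|N\|_{L^2(\Sigma)}\lesssim\|p\|_{X^1},\qquad\|N\|_{H^1(\Sigma)}\lesssim\|p\|_{X^2}. \tag{9}$$
The first bound is (5). Applying (5) to difference quotients in $t$ shows that $DN=(a_0\nu\cdot\nu)\,\partial_\nu Dp$, and bounds this function.

Tangential derivatives occur only if $n\ge2$. Then $s\ge2$, so (F1) gives $\|(D^2-a:\nabla^2)p\|_{L^2(0,T;H^1)}\lesssim\|p\|_{X^2}$. Let $\Phi_r$ be the flow of a smooth vector field on $\overline\Omega$ tangent to $\Gamma$. The quotient $(p\circ\Phi_r-p)/r$ vanishes on $\Sigma$. Its Cauchy data in $\mathcal H$ are $O(\|p\|_{X^2})$. Since $a$ is Lipschitz, so is its image under $D^2-a:\nabla^2$ in $L^2(Q)$. Now (5) bounds the tangential difference quotients of $\partial_\nu p$, which proves (9).

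**Lemma 3.** *For small $\varepsilon$ and all $p\in\mathcal S_\alpha$,*
$$\|p\|_{X^2}\lesssim\mathcal O(p):=\sup\Big\{\int_\Sigma D^mh\;DN:\ h\in\mathcal U,\ \|h\|_{\mathcal U}\le1\Big\}.$$

*Proof. Step 1: the estimate with a compact remainder.* Lemma 2 for $z=Dp$, together with (7) and (8), gives
$$\|p\|_{X^2}\lesssim\|\psi DN\|_{L^2}+\|p\|_{X^1}.$$
For $\delta,\Lambda>0$ we have $|\tau|\le\delta\Lambda+\delta^{-m}|\tau|^{m+1}\Lambda^{-m}$. On $\mathbb R\times\Gamma$, take the Fourier transform in $t$ and expand in eigenfunctions of $-\Delta_\Gamma$, with eigenvalues $\lambda_k$. The choice $\Lambda^2=1+\tau^2+\lambda_k$ gives
$$\|DF\|_{L^2}\le\delta\|F\|_{H^1}+\delta^{-m}\|D^{m+1}F\|_{H^{-m}}. \tag{10}$$
Apply this to $F=\psi N$. The commutator $[D^{m+1},\psi]$ has order $m$, so it maps $L^2$ to $H^{-m}$. Using (9) and fixing a small $\delta$, we obtain
$$\|p\|_{X^2}\lesssim\|\psi D^{m+1}N\|_{H^{-m}}+\|p\|_{X^1}\lesssim\mathcal O(p)+\|p\|_{X^1}. \tag{11}$$

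*Step 2: uniqueness for $\alpha=0$.* Let
$$\mathcal N=\{p\in\mathcal S_0:\ D^{m+1}N=0\text{ on }\Sigma_0\}.$$
By (11) and the compactness of $X^2\subset X^1$, this space is finite-dimensional.

Each $p\in\mathcal N$ extends to a solution for all times. Since $\psi$ has compact support in $\Sigma_0$, the first inequality in (11) bounds $(p(\cdot+r)-p)/r$ in $X^2$ for small $r$. So $Dp$ has Cauchy data in $(H^2\cap H^1_0)\times H^1_0$, and $Dp\in\mathcal N$.

If $\mathcal N\ne0$, then $D$ has an eigenvector $e^{\lambda t}e(x)$ in its complexification. It satisfies
$$L^*e=\lambda^2e,\qquad e|_\Gamma=0,\qquad\lambda^{m+1}\partial_\nu e|_{\Gamma_0}=0.$$
If $\lambda=0$, then $e=0$ by (F2). Otherwise extend $e$ by zero across $\Gamma_0$, and (F4) gives $e=0$. Hence $\mathcal N=0$.

*Step 3: removing the remainder.* If the lemma fails, there are $\alpha_k\to0$ in $C^1$ and $p_k\in\mathcal S_{\alpha_k}$ with $\|p_k\|_{X^2}=1$ and $\mathcal O(p_k)\to0$. A subsequence converges to some $p$, strongly in $X^1$ and weakly in $H^2(Q)$. By (11), $p\neq0$.

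The limit solves the equation with $\alpha=0$ and has Cauchy data in $(H^2\cap H^1_0)\times H^1_0$, so $p\in\mathcal S_0$. The normal derivatives converge weakly, so $p\in\mathcal N$. This contradicts Step 2. ∎

**Proposition 4.** *Let $\varepsilon$ be small, $f\in L^2(Q)$ and $\zeta\in H^1(\Sigma)$. Prescribe Cauchy data in $H^1\times L^2$ at both $t=0$ and $t=T$, whose first components have traces $\zeta(0)$ and $\zeta(T)$. Then there are $h\in\mathcal U$ and $z\in X^1$ such that $z$ has these Cauchy data and*
$$Pz=f,\qquad z|_\Sigma=\zeta+D^{m-1}h .$$
*The pair $(z,h)$ can be chosen as a linear function of the data, bounded uniformly in $\alpha$.*

*Proof.* For $h\in\mathcal U$, let $z$ solve $Pz=0$, $z|_\Sigma=D^{m-1}h$, with zero initial data. Put $Sh=(z,Dz)(T)\in\mathcal H$. By Lemma 1, it suffices to find a uniformly bounded linear right inverse of $S$. Since $\mathcal U$ and $\mathcal H$ are Hilbert spaces, it is enough to prove $\|\ell\|\lesssim\|\ell\circ S\|$ for all $\ell\in\mathcal H'$.

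By (F2) we can write
$$\ell(z_0,z_1)=(z_1,\pi_1)_{L^2}-\langle Lz_0,\pi_0\rangle,\qquad\|(\pi_0,\pi_1)\|_{\mathcal H}\asymp\|\ell\|.$$
Choose $p\in\mathcal S_\alpha$ such that $\pi=Dp$ has Cauchy data $(\pi_0,\pi_1)$ at time $T$. By (8), $\|p\|_{X^2}\asymp\|\ell\|$. Set
$$\mathcal B(t)=\int_\Omega Dz\,D\pi+a\nabla z\cdot\nabla\pi-(B\cdot\nabla z)\,\pi .$$
Green's formula, justified by the approximation in Lemma 1, gives
$$\begin{aligned}
\mathcal B'={}&\int_\Gamma Dz\,(a\nu\cdot\nu)\,\partial_\nu\pi+\int_\Omega(D\alpha)\nabla z\cdot\nabla\pi\\
&+\int_\Omega\big[D^2z-\operatorname{div}(a\nabla z)-B\cdot\nabla z\big]D\pi+\int_\Omega Dz\,\big[D^2\pi-\operatorname{div}(a\nabla\pi)+\operatorname{div}(B\pi)\big].
\end{aligned}$$
The two brackets equal $-\operatorname{div}\alpha\cdot\nabla z$ and $-\operatorname{div}\alpha\cdot\nabla\pi+D\alpha:\nabla^2p$. Thus every interior term is $O(\varepsilon\|h\|\|\ell\|)$. Replacing $a$ by $a_0$ in the boundary term and in $\mathcal B(T)$ makes an error of the same size. Since $\mathcal B(0)=0$, integration in time gives
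$$\ell(Sh)=\int_\Sigma D^mh\;DN+O(\varepsilon\|h\|\|\ell\|).$$
Lemma 3 yields $\|\ell\|\lesssim\|\ell\circ S\|+\varepsilon\|\ell\|$, and the last term is absorbed. ∎

## 5. Recovering the solution from its top derivative

Let $Z=\{f:\ f,Df\in X^s_\infty\}$, with its natural norm. For $f\in Z$ and $j\le s$, the function $D^jf$ is Lipschitz in time with values in $H^{s-j}$.

Differentiating $Py=f$ in time $j$ times, and writing $y_i$ for $D^iy$, gives
$$y_{j+2}=Ly_j+\sum_{i=0}^j\binom ji D^{j-i}\alpha:\nabla^2y_i+D^jf. \tag{$E_j$}$$

**Proposition 5.** *Let $\|\alpha\|_{C^1}+\|\alpha\|_Z\le\varepsilon$ with $\varepsilon$ small, and let $f\in Z$ and $\zeta\in H^m(\Sigma)$. For $\tau=0,T$, let $y^\tau_j\in H^{m-j}$ $(0\le j\le m)$ satisfy $(E_0),\dots,(E_s)$ at time $\tau$, and let $y_j^\tau|_\Gamma=D^j\zeta(\tau)$ for $j\le m-1$. Then there are $y\in X^m$ and $h\in\mathcal U$ with*
$$Py=f,\qquad y|_\Sigma=\zeta+h,\qquad D^jy(\tau)=y_j^\tau,$$
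$$\|y\|_{X^m}+\|h\|_{\mathcal U}\lesssim\|f\|_Z+\|\zeta\|_{H^m(\Sigma)}+\sum_{\tau,j}\|y^\tau_j\|_{H^{m-j}}. \tag{12}$$

*Proof.* We treat $Y=(y_0,\dots,y_s)$ and $z$ as independent unknowns, and put $y_{m-1}=z$, $y_m=Dz$, $y_{m+1}=D^2z$.

*The elliptic part.* At a fixed time, the equations $(E_j)$ and the conditions $y_j|_\Gamma=D^j(\zeta+h)$, for $j\le s$, form a linear system for $Y$. Its right side involves only $z$, $Dz$, $f$ and the boundary values. We consider its operator at two levels:
$$\mathcal J(t):\ \prod_{j\le s}H^{k-j}\to\prod_{j\le s}\big(H^{k-j-2}\times H^{k-j-1/2}(\Gamma)\big),\qquad k=m,\ m-1 .$$
For $\alpha=0$ it is triangular, with the isomorphisms (F2) on the diagonal. By (F1), the terms containing $\alpha$ have norm $O(\varepsilon)$ and are Lipschitz in $t$. So at both levels, $\mathcal J(t)^{-1}$ exists, is uniformly bounded, and is Lipschitz in $t$. In particular, $z\in X^1$ and $h\in\mathcal U$ determine functions $y_j\in C([0,T];H^{m-j})$.

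*The hyperbolic part.* The remaining equation $(E_{m-1})$ reads
$$Pz=D^{m-1}f+F(Y),\qquad F(Y)=\sum_{i\le s}\binom{m-1}iD^{m-1-i}\alpha:\nabla^2y_i .$$
Since $D^{m-1-i}\alpha\in L^\infty(0,T;H^i)$, (F1) gives
$$\|F(Y)\|_{L^2(Q)}\lesssim\varepsilon\sum_{i\le s}\sup_t\|y_i\|_{H^{m-i}}.$$

Given $F_0\in L^2(Q)$, apply Proposition 4 with source $D^{m-1}f+F_0$, boundary function $D^{m-1}\zeta$, and Cauchy data $(y^\tau_{m-1},y^\tau_m)$. This gives $(z,h)$, and the elliptic system then gives $Y$. The affine map $F_0\mapsto F(Y)$ has linear part of norm $O(\varepsilon)$, so it has a fixed point.

We have now solved $(E_0),\dots,(E_{m-1})$, with $h$ and all $y_j$, $j\le m$, bounded as in (12). Since $D^jh(\tau)=0$ for $j\le m-1$, the injectivity of $\mathcal J(\tau)$ gives $y_j(\tau)=y^\tau_j$.

*Consistency.* It remains to show that $Dy_j=y_{j+1}$. The wave equation gives $D^2z\in L^2(0,T;H^{-1})$. Hence, at level $k=m-1$, the right side of the elliptic system is $H^1$ in time, and so is $Y$.

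Put $e_j=Dy_j-y_{j+1}$, so that $e_{m-1}=e_m=0$. Differentiate $(E_j)$ and subtract $(E_{j+1})$. Pascal's rule gives
$$e_{j+2}=Le_j+\sum_{i=0}^j\binom jiD^{j-i}\alpha:\nabla^2e_i,\qquad e_j|_\Gamma=0\qquad(j\le s).$$
That is, $\mathcal J(t)(e_0,\dots,e_s)=0$ at level $m-1$ for almost every $t$. So all the $e_j$ vanish, and $y=y_0$ is the required solution. ∎

## 6. Proof of Theorem 1

With $u=w+y$, equation (1) becomes
$$D^2y-Ly-\alpha_y:\nabla^2y=f_y,$$
where
$$\alpha_v=A(x,\nabla w+\nabla v)-a_0,\qquad f_v=A(x,\nabla w+\nabla v):\nabla^2w+b(x,\nabla w+\nabla v)-\beta\cdot\nabla v .$$
As a function of $\nabla v$, $\alpha_v$ vanishes at zero and $f_v$ vanishes there to second order. By (F1), $Z$ is an algebra that is stable under smooth functions and contains $\nabla w$ and $\nabla^2w$. Taylor's formula therefore gives, for $v\in X^m_\infty$ with $\|v\|_{X^m}\le r\le1$,
$$\|\alpha_v\|_{C^1}+\|\alpha_v\|_Z\lesssim r,\qquad\|f_v\|_Z\lesssim r^2. \tag{13}$$

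*Lifting the data.* Let the two given states lie within $\delta$ of $(w,0)$. Let $y_j^\tau$, for $\tau=0,T$ and $j\le m$, be the formal time derivatives of $u-w$ that they determine. By (F1), $\|y_j^\tau\|_{H^{m-j}}\lesssim\delta$.

There is a function in $X^m$ of norm $O(\delta)$ with these time derivatives. To obtain one, extend the $y_j^\tau$ to $\mathbb R^n$ and take
$$\sum_{\tau,j}\frac{(t-\tau)^j}{j!}\,\chi\big((t-\tau)(1-\Delta)^{1/2}\big)\,y_j^\tau,$$
where $\chi\in C_c^\infty(-T,T)$ equals $1$ near $0$.

The trace theorem also gives $\zeta\in H^m(\Sigma)$ of norm $O(\delta)$ with $D^j\zeta(\tau)=y_j^\tau|_\Gamma$ for $j\le m-1$. At each time, subtract from $\zeta$ the Stein extension to $\Gamma$ of $\zeta|_{\Gamma_1}$. This extension operator is bounded on every $H^k$, $k\geq 0$ [St, Chapter VI]. By admissibility, the subtraction does not change $D^j\zeta(\tau)$ for $j\le m-1$. So we may assume that $\zeta=0$ on $\Sigma_1$.

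*The fixed point.* Let
$$K=\{v\in X^m_\infty:\ \|v\|_{X^m}\le r,\quad D^jv(\tau)=y_j^\tau\ \ (j\le m-1,\ \tau=0,T)\}.$$
This is a compact convex subset of $X^{m-1}$, and it is nonempty when $\delta\ll r$. For $v\in K$, let $\Psi(v)$ be the set of $y\in K$ such that
$$D^2y-Ly-\alpha_v:\nabla^2y=f_v,\qquad y|_\Sigma-\zeta\in\mathcal U,\qquad\|y|_\Sigma-\zeta\|_{\mathcal U}\le r .$$

The set $\Psi(v)$ is convex. The graph of $\Psi$ is closed, because convergence in $X^{m-1}$ implies uniform convergence of $\alpha_v$ and $f_v$, and $L^2$ convergence of $\partial^2y$ and $y|_\Sigma$, while balls of $\mathcal U$ are weakly compact.

To see that $\Psi(v)$ is nonempty, note that $v$ has the prescribed time derivatives at $\tau$. So the $y_j^\tau$ satisfy $(E_0),\dots,(E_s)$ with $\alpha=\alpha_v$ and $f=f_v$, by their very definition. For small $r$, Proposition 5 and (13) give a solution with
$$\|y\|_{X^m}+\|h\|_{\mathcal U}\le C(r^2+\delta).$$
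Choose $r$ and then $\delta$ so small that this is at most $r$. Then $y\in\Psi(v)$.

By (F5) there is $y\in\Psi(y)$. The function $u=w+y$ solves (1), joins the two states, and satisfies $(u-w)|_\Sigma\in H^m(\Sigma)$.

It remains to pass from $X^m_\infty$ to $X^m$. The function $z=D^{m-1}y\in X^1_\infty$ solves $(E_{m-1})$, with source in $L^2(Q)$, boundary value in $H^1(\Sigma)$, and Cauchy data in $H^1\times L^2$. By Lemma 1, $z\in X^1$. The elliptic system of Section 5 then gives $D^jy\in C([0,T];H^{m-j})$ for $j\le s$. Hence $u\in X^m$. ∎

## 7. Neumann control and global control

**Neumann control** (compare [Y, Theorem 1.5]). Suppose that (1) has the form $D^2u=\operatorname{div}\mathbf a(x,\nabla u)$, where $A$ is the Jacobian of $\mathbf a$ in its second argument. The solution given by Theorem 1 is then also produced by the Neumann control
$$\varphi=\mathbf a(x,\nabla u)\cdot\nu\quad\text{on }\Sigma_0 .$$
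It is the only such solution, by the energy inequality for a difference.

As in [Y], suppose that $w\in H^{m+1}$ and that the states are close to $(w,0)$ in $H^{m+1}\times H^m$. We take them admissible at that order. Theorem 1 with $m+1$ in place of $m$ gives $\mathbf a(x,\nabla u)\in X^m$, so
$$D^k\varphi\in C([0,T];H^{m-k-1/2}(\Gamma_0))\qquad(k\le m-1).$$
This implies the regularity stated in [Y]. In addition, every $T>T_*$ works and the state remains in $H^{m+1}\times H^m$. Neither conclusion is obtained there.

**Global control** ([Y, Theorems 1.3 and 1.6]). Here we follow Schmidt [S] and Yao. Let $w_\lambda$, $0\le\lambda\le1$, be equilibria with $w_\lambda|_\Gamma=\lambda w|_\Gamma$. Assume that they are bounded in $H^m$ and that each satisfies (2) for some $d$ and $\rho_0$. Then $(w,0)$ can be steered to $(0,0)$ in finite time by a control satisfying (3).

Indeed, $e=w_\lambda-w_{\lambda'}$ solves
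$$A(x,\nabla w_\lambda):\nabla^2e+\beta'\cdot\nabla e=0$$
with $\beta'$ bounded in $H^s$. The maximum principle gives $\|e\|_\infty\lesssim|\lambda-\lambda'|$. The same argument shows that $w_0=0$ and $w_1=w$. For fixed $\lambda$, elliptic regularity gives $\|e\|_{H^m}\lesssim\|e\|_{H^{m-1}}+|\lambda-\lambda'|$. By interpolation, $\lambda\mapsto w_\lambda$ is continuous in $H^m$.

Theorem 1 and the compactness of $[0,1]$ now give finitely many trajectories joining successive equilibria. At each junction $D^ju=0$ for $1\le j\le m$. So the concatenated solution lies in $X^m$, and its trace satisfies (3). Replacing $m$ by $m+1$ gives the Neumann version.
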